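\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathscr{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ov}{\overline}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\LR}{{\tt LR}}
\newcommand{\G}{{\rm G}}
\newcommand{\dL}{d_{\tt L}}
\newcommand{\dR}{d_{\tt R}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title[Branching rules outside the stable range]{Branching rules for classical groups outside the stable range}
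\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branching rules, classical groups, crystals, Littlewood-Richardson tableaux}
\subjclass[2020]{17B37, 22E46, 05E10}

\begin{abstract}
We express all tensor product multiplicities of types $B$, $C$, $D$ as numbers of pairs of Littlewood-Richardson tableaux subject to two flag conditions. This removes the stable range hypothesis from a theorem of Kwon. It extends the stable branching rules for ${\rm O}_{m+n}\supset{\rm O}_m\times{\rm O}_n$ and ${\rm Sp}_{m+n}\supset{\rm Sp}_m\times{\rm Sp}_n$ to all highest weights without subtraction. We also obtain an orthogonal analogue of Sundaram's rule, and determine exactly the irreducible modules for which these stable rules, or Littlewood's, give the correct decomposition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable branching rules}
Let $\G_n$ be the complex group ${\rm Sp}_n$ or ${\rm O}_n$, and let $V^\la_{\G_n}$ be its irreducible module labelled by a partition $\la$. Two classical formulas express branching multiplicities through Littlewood-Richardson (LR) coefficients \cite{HTW,Lw}:
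\begin{align}
\big[V^\la_{\G_{m+n}}:V^\mu_{\G_m}\otimes V^\nu_{\G_n}\big]&=\sum_{\gamma,\delta}c^{\gamma}_{\mu\delta'}c^\la_{\gamma\nu}
&&\text{if }\ell(\la)\le\tfrac12\min\{m,n\},\label{eq:stable1}\\
\big[V^\la_{{\rm GL}_n}:V^\mu_{\G_n}\big]&=\sum_{\delta}c^\la_{\mu\delta'}
&&\text{if }\ell(\la)\le\tfrac n2.\label{eq:stable2}
\end{align}
Here $\delta'$ is the conjugate of $\delta$, and $\delta$ has even rows for ${\rm Sp}$ and even columns for ${\rm O}$. Both formulas fail for general $\la$.

Kwon \cite{Kw1} proved them bijectively. By Howe duality, the left sides are a tensor product multiplicity and a Levi branching multiplicity for a Lie algebra of type $\g=\mf c$ or $\mf d$. They count sets $\LR^\la_{\mu\nu}(\g)$ and $\LR^\mu_\la(\g)$ of crystal elements, which are also defined for $\g=\mf b$. The first main theorem of \cite{Kw1} is a bijection
\begin{equation}\label{eq:kwon}
\LR^\la_{\mu\nu}(\g)\longrightarrow \bX^\la_{\mu\nu}(\g):=\bigsqcup_{\gamma,\delta}\LR^\gamma_{\mu'\delta}\times\LR^{\la'}_{\gamma\nu'}
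\qquad\text{if }\ell(\la)\le\tfrac12\min\{m,n\},
\end{equation}
where $\LR^\gamma_{\alpha\beta}$ is a set of LR tableaux, and $\delta$ is unrestricted for $\g=\mf b$. The second is a similar bijection for \eqref{eq:stable2}.

For \eqref{eq:stable2} it is known how to remove the hypothesis by discarding some of the LR tableaux. This was done by Sundaram \cite{Su} and Lecouvey--Lenart \cite{LL} for ${\rm Sp}_n$, and by Jang--Kwon \cite{JK1} for ${\rm O}_n$; see also \cite{Fr}. We know of no such result for \eqref{eq:stable1} or \eqref{eq:kwon}. Crystals and the polytopes of Berenstein--Zelevinsky \cite{BZ} give the multiplicity in all cases, but they do not single out a subset of $\bX^\la_{\mu\nu}(\g)$. The recent work \cite{CEFW} treats several factors and enlarges the range by one step. Its LR formulas still require a stable range.

\subsection{Extension to all highest weights}
For a partition $\theta$, put $\rho(\theta)=2\theta_1$ if $\g=\mf b,\mf c$, and $\rho(\theta)=\theta_1+\theta_2$ if $\g=\mf d$. Then $\mu$ labels a $\G_n$-module exactly when $\rho(\mu')\le n$.

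We regard an element of $\bX^\la_{\mu\nu}(\g)$ as a pair $(U,V)$ of companion tableaux. The shape of $U$ is the $180^\circ$ rotation of $\delta$, and the shape of $V$ is $\nu'$. Let $U^{[j]}$ consist of the last $j$ columns of $U$, and let $\ov U_{[j]}$ consist of the first $j$ columns of its rectification. Write $\sh$ for the insertion shape of a word, and $H_{\mu'}$ for the highest weight tableau of shape $\mu'$.

Our main result (Theorem \ref{thm:main}) holds for $\g=\mf b,\mf c,\mf d$ and for all $\la,\mu,\nu$. It is a bijection from $\LR^\la_{\mu\nu}(\g)$ onto the set of $(U,V)\in\bX^\la_{\mu\nu}(\g)$ such that
\begin{equation}\label{eq:flags}
\rho\big(\sh(H_{\mu'}\otimes U^{[j]})\big)\le m+j,\qquad
\rho\big(\sh(\ov U_{[j]}\otimes V)\big)\le n+j\qquad(j\ge0).
\end{equation}
The first condition concerns only the positions of the letters $1$ and $2$ in $U$. For fixed $U$, the second concerns only the first row of $V$, or its first two rows if $\g=\mf d$. Both hold automatically in the stable range. Thus \eqref{eq:stable1} extends to all highest weights. We also get an LR formula for every tensor product multiplicity of type $B_k$, $C_k$ or $D_k$, spin modules included.

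The same method extends \eqref{eq:stable2} uniformly in the three types (Theorem \ref{thm:levi}). For ${\rm Sp}_n$ we recover Sundaram's rule. For ${\rm O}_n$ we obtain the following analogue of it, which differs from the rule of \cite{JK1}. The multiplicity $[V^\la_{{\rm GL}_n}:V^\mu_{{\rm O}_n}]$ is the number of LR tableaux of shape $\la/\mu$ whose content has even parts and in which, for every $j$, the first two columns have at most $n-\mu'_1-\mu'_2+j$ entries $\le j$.

\subsection{The exact stable range}
The conditions \eqref{eq:flags} allow us to find the optimal hypothesis on $\la$ in the stable rules (Theorems \ref{thm:range1} and \ref{thm:range2}). Formula \eqref{eq:stable1} holds for all $\mu$ and $\nu$ if and only if
\begin{align*}
&\ell(\la)\le\tfrac12\min\{m,n\}+1&&\text{for }{\rm Sp},\\
&\la'_1+\la'_2\le\min\{m,n\}+1\ \text{ or }\ \la'_2=0&&\text{for }{\rm O}.
\end{align*}
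For $\ell(\la)\le n$, Littlewood's formula \eqref{eq:stable2} holds for all $\mu$ if and only if
\begin{align*}
&\ell(\la)\le\tfrac n2+1&&\text{for }{\rm Sp},\\
&\la'_1+\la'_2\le n+1\ \text{ or }\ \la'=(p,q^{2s})\text{ for some }p,q,s\ge0&&\text{for }{\rm O}.
\end{align*}
The sufficiency of the inequalities can also be read from the resolutions of Enright--Willenbring \cite{EW}; compare \cite{CEFW}. The point here is that these lists are complete.

\subsection{Method}
Kwon \cite{Kw2} and Jang--Kwon \cite{JK2} embed a classical highest weight crystal into a parabolic Verma crystal, which consists of pairs $(U,V)$. We determine the image of the embedding (Theorem \ref{thm:image}). The key step is to show that Kashiwara's involution acts on the relevant elements through the involution of the Levi subalgebra. By a theorem of Kamnitzer--Tingley \cite{KT} the latter is the crystal commutor, and the commutor exchanges the two conditions in \eqref{eq:flags}. For ${\rm GL}_n\supset{\rm Sp}_n$, the idea that LR symmetry relates two kinds of flag conditions goes back to \cite{LL}; see \cite{Az,KuT}.

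\subsection{Organization}
Section 2 fixes notation and states the results we use. Section 3 describes highest weight crystals by pairs of tableaux. Section 4 contains the two bijections, and Section 5 applies them to classical groups. Section 6 determines the exact stable ranges.

\section{Preliminaries}

\subsection{Lie algebras of type $B$, $C$, and $D$}
We follow the conventions of \cite{Kw1}, and cite its statements by their numbers in the arXiv version. Let $\g\in\{\mf b,\mf c,\mf d\}$ and $k\ge2$, with $k\ge4$ if $\g=\mf d$. Let $\g_k$ be the simple Lie algebra of type $B_k$, $C_k$ or $D_k$, with simple roots
\[
\alpha_0=-\epsilon_1,\quad -2\epsilon_1,\quad -\epsilon_1-\epsilon_2\quad\text{respectively},\qquad
\alpha_i=\epsilon_i-\epsilon_{i+1}\quad(1\le i<k).
\]
Let $h_i$ be the simple coroots. Put $I=\{0,\dots,k-1\}$ and $J=I\setminus\{0\}$, and let $\mf l\cong\mf{gl}_k$ be the Levi subalgebra attached to $J$. We identify a partition $\theta$ having at most $k$ parts with the weight $\sum\theta_i\epsilon_i$.

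Put $\tau=2$ if $\g=\mf c$, and $\tau=1$ otherwise. Extend $\rho$ linearly to all weights. Then
\[
\langle\beta,h_0\rangle=-\rho(\beta)/\tau,
\]
and the fundamental weight for $\alpha_0$ is $\La_0=-\frac\tau2(\epsilon_1+\dots+\epsilon_k)$.

Throughout, $m,n\ge2$ are multiples of $\tau$. Let $\cP$ be the set of partitions, and put $\mathcal P_n=\{\mu\in\cP\mid\rho(\mu')\le n\}$. For $\mu\in\mathcal P_n$ with $\mu_1\le k$, the weight
\[
\La(\mu,n)=\tfrac n\tau\La_0+\mu'
\]
is dominant, with $\langle\La(\mu,n),h_0\rangle=(n-\rho(\mu'))/\tau$. Every dominant integral weight of $\g_k$ has this form. Let $\cP_{\mf b}=\cP$. Let $\cP_{\mf c}$ and $\cP_{\mf d}$ be the sets of partitions with even rows and with even columns, respectively.

We write $B(\La)$ for the crystal of highest weight $\La$, and $u_\La$ for its highest weight element. In a tensor product, $\tf_i$ acts on the first factor of $b_1\otimes b_2$ if $\varphi_i(b_1)>\varepsilon_i(b_2)$, and on the second otherwise. Thus
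\[
\varepsilon_i(b_1\otimes b_2)=\max\{\varepsilon_i(b_1),\ \varepsilon_i(b_2)-\langle\wt b_1,h_i\rangle\}.
\]

From now on we take $k\ge\la_1,\mu_1,\nu_1$. For $\mu\in\mathcal P_m$, $\nu\in\mathcal P_n$ and $\la\in\mathcal P_{m+n}$, put
\[
\LR^\la_{\mu\nu}(\g)=\left\{T\in B(\La(\nu,n))\ \middle|\
\begin{array}{l}\varepsilon_i(T)\le\langle\La(\mu,m),h_i\rangle\ \ (i\in I),\\ \La(\mu,m)+\wt T=\La(\la,m+n)\end{array}\right\}.
\]
Its cardinality $c^\la_{\mu\nu}(\g)$ is the multiplicity of $B(\La(\la,m+n))$ in $B(\La(\mu,m))\otimes B(\La(\nu,n))$. For $\mu\in\mathcal P_n$ and $\la\in\cP$, put
\[
\LR^\mu_\la(\g)=\{T\in B(\La(\mu,n))\mid \varepsilon_i(T)=0\ (i\in J),\ \wt T=\tfrac n\tau\La_0+\la'\},
\]
and let $c^\mu_\la(\g)$ be its cardinality. These sets are defined in \cite{Kw1} for $k=\infty$. Their elements involve only letters $\le\la_1$, so they agree with ours by \cite[Remark 3.8]{Kw1}.

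\begin{prop}[{\cite[Theorems 5.1 and 5.3]{Kw1}}]\label{prop:howe}
Let $(\g,\G)$ be $(\mf c,{\rm Sp})$ or $(\mf d,{\rm O})$. Then
\[
\big[V^\la_{\G_{m+n}}:V^\mu_{\G_m}\otimes V^\nu_{\G_n}\big]=c^\la_{\mu\nu}(\g)
\]
for $\la\in\mathcal P_{m+n}$, $\mu\in\mathcal P_m$, $\nu\in\mathcal P_n$. Also $[V^\la_{{\rm GL}_n}:V^\mu_{\G_n}]=c^\mu_\la(\g)$ for $\ell(\la)\le n$ and $\mu\in\mathcal P_n$.
\end{prop}

\subsection{Crystals of Young tableaux}
We refer to \cite{Ful} for tableaux. Let $SST(\theta)$ be the set of semistandard tableaux of shape $\theta$ with entries in $\{1,\dots,k\}$. Let $SST(\theta^\pi)$ be the same set for the diagram $\theta$ rotated by $180^\circ$.

We read a tableau by columns from right to left, each column from top to bottom. We identify a word with the tensor product of its letters. In this way $SST(\theta)$ and $SST(\theta^\pi)$ are irreducible $\mf l$-crystals, with highest weight elements $H_\theta$ and $H^\pi_\theta$. Rectification $U\mapsto\ov U$ is the isomorphism $SST(\theta^\pi)\to SST(\theta)$.

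We write $w\equiv w'$ if an isomorphism of connected $\mf l$-crystals takes $w$ to $w'$. Every word $w$ is equivalent to a unique tableau of partition shape, and $\sh(w)$ denotes this shape. If $w$ is a highest weight element, then $\sh(w)=\wt(w)$. By the LR rule,
\begin{equation}\label{eq:contain}
\sh(w),\ \sh(w')\ \subset\ \sh(w\otimes w').
\end{equation}

The set $\LR^\gamma_{\theta\delta}$ is identified with the set of $U$ such that $H_\theta\otimes U\equiv H_\gamma$, where $U$ may be taken in $SST(\delta)$ or in $SST(\delta^\pi)$. Put
\[
\bU=\bigsqcup_{\delta\in\cP_\g}SST(\delta^\pi).
\]
The set in \eqref{eq:kwon} is then
\[
\bX^\la_{\mu\nu}(\g)=\{(U,V)\in\bU\times SST(\nu')\mid H_{\mu'}\otimes U\otimes V\equiv H_{\la'}\}.
\]

Let $\xi$ be the Sch\"utzenberger involution, which acts on each connected $\mf l$-crystal. For $w=w_1\cdots w_r$, put $w^\#=(k+1-w_r)\cdots(k+1-w_1)$. Then
\begin{equation}\label{eq:sharp}
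w^\#\equiv\xi(w),\qquad \sh(w^\#)=\sh(w),\qquad (w\otimes w')^\#=w'^\#\otimes w^\#.
\end{equation}
For $U\in SST(\delta^\pi)$, the word $U^\#$ is that of the tableau in $SST(\delta)$ obtained by rotating $U$ and complementing its entries. Hence $U^\#=\xi(\ov U)$.

\subsection{Kashiwara's involution and the commutor}
Let $B(\infty)$ and $B_{\mf l}(\infty)$ be the crystals of the negative parts of $U_q(\g_k)$ and $U_q(\mf l)$, with highest weight elements $u_\infty$ and $u$. Each carries Kashiwara's weight-preserving involution $*$. Put $\varepsilon_i^*(b)=\varepsilon_i(b^*)$ and $\tf_i^*b=(\tf_i(b^*))^*$. We use three results. The first two hold for both $\g_k$ and $\mf l$.

\smallskip\noindent
(B1) \cite[\S8]{Kas95} For dominant $\La$ there is an injection $\iota:B(\La)\to B(\infty)$ with $\iota(u_\La)=u_\infty$ and $\wt\iota(b)=\wt b-\La$. It preserves $\varepsilon_i$, commutes with $\te_i$, and satisfies $\iota(\tf_ib)=\tf_i\iota(b)$ when $\tf_ib\ne0$. Its image is
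\[
\{b\mid\varepsilon_i^*(b)\le\langle\La,h_i\rangle\text{ for all }i\}.
\]
In particular, if $\langle\La,h_i\rangle\ge r$ for all $i$, then $\iota$ identifies the elements of the two crystals that are reached from the top in at most $r$ steps.

\smallskip\noindent
(B2) \cite[Theorem 2.2.1]{Kas93} Let $B_i=\{b_i(r)\mid r\in\Z\}$ be the elementary crystal, on which $\varepsilon_j=\varphi_j=-\infty$ for $j\ne i$. There is a unique strict embedding $\Psi_i:B(\infty)\to B(\infty)\otimes B_i$ with $\Psi_i(u_\infty)=u_\infty\otimes b_i(0)$. If $\Psi_i(b)=b'\otimes b_i(-r)$, then $\varepsilon_i^*(b)=r$ and $\Psi_i(\tf_i^*b)=b'\otimes b_i(-r-1)$. In particular, $\varepsilon_i^*(\tf_jb)=\varepsilon_i^*(b)$ for $j\neq i$.

\smallskip\noindent
(B3) \cite{HK}, \cite[Theorem 3.1]{KT} The commutor
\[
\sigma:SST(\theta)\otimes SST(\delta)\to SST(\delta)\otimes SST(\theta),\qquad
\sigma(a\otimes b)=\xi\big(\xi(b)\otimes\xi(a)\big),
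\]
is an isomorphism of $\mf l$-crystals. If $H_\theta\otimes W$ is a highest weight element, then $\sigma(H_\theta\otimes W)=H_\delta\otimes V$, where $\iota(V)=\iota(W)^*$ in $B_{\mf l}(\infty)$.

\section{Highest weight crystals as pairs of tableaux}

\subsection{The crystal $\bU$}
For a positive even integer $N$, let $\bU_N\subset\bU$ consist of the tableaux with at most $N$ columns. Add empty columns on the left of $U\in\bU_N$ until there are $N$ columns. Cut the result into blocks $C_1,\dots,C_{N/\tau}$ of $\tau$ columns each, numbered from the right.

Give a block $C$ the weight $\La_0+\wt C$, where $\wt C$ is its content. The operator $\te_0$ removes from the top of a block a box $1$ if $\g=\mf b$, a horizontal domino $11$ if $\g=\mf c$, and a vertical domino with entries $1,2$ if $\g=\mf d$. It gives $0$ if there is no such piece. The operator $\tf_0$ adds this piece when the result is semistandard, and gives $0$ otherwise. The operators for $i\in J$ are the usual ones.

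With $U=C_1\otimes\dots\otimes C_{N/\tau}$, we have
\begin{equation}\label{eq:UN}
\bU_N\cong B\big(\tfrac N\tau\La_0\big),\qquad\text{with highest weight element }\emptyset.
\end{equation}
This is the spinor model for the empty partition \cite[Theorem 3.6 and Remark 3.8]{Kw1}. It is the only case of that model that we need.

Appending an empty block to the tensor product does not change $\te_i$ or $\varepsilon_i$, and it changes $\tf_i$ only where $\tf_i$ was zero. If the last block is empty, then $\tf_0U\ne0$. Taking $N$ large therefore defines $\te_i$, $\tf_i$ and $\varepsilon_i$ on $\bU$. We make $\bU$ a $\g_k$-crystal by letting $\wt U$ be the content of $U$ and putting $\varphi_i=\varepsilon_i+\langle\wt,h_i\rangle$.

For $U\in\bU$ and $j\ge0$, let $U^{[j]}$ consist of the $j$ rightmost columns of $U$. For $W\in SST(\delta)$, let $W_{[j]}$ consist of the $j$ leftmost columns of $W$. Missing columns count as empty.

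\begin{lem}\label{lem:eps0}
For $U\in\bU$, we have $\tau\varepsilon_0(U)=\max_{j\ge0}\{\rho(\wt U^{[j]})-j\}$.
\end{lem}

\begin{proof}
Put $a_s=\langle\La_0+\wt C_s,h_0\rangle=1-\rho(\wt C_s)/\tau$. In each type, $\varepsilon_0(C_s)=\max\{0,-a_s\}$. The tensor product rule gives
\[
\varepsilon_0(U)=\max_{s\ge1}\Big\{\varepsilon_0(C_s)-\sum_{t<s}a_t\Big\}=\max_{s\ge0}\Big\{-\sum_{t\le s}a_t\Big\}.
\]
This is the assertion with $j$ restricted to multiples of $\tau$.

Suppose $\g=\mf c$ and $j$ is odd, and number the columns from the right. If column $j$ contains no $1$, then $j-1$ gives a larger value than $j$. If it contains $1$, then so does column $j+1$, which has the same height and lies on its left. Then $j+1$ gives a larger value. So odd $j$ do not affect the maximum.
\end{proof}

\subsection{Kashiwara's involution and the Levi subalgebra}
We regard $B_{\mf l}(\infty)$ as a $\g_k$-crystal with $\varepsilon_0=\varphi_0=-\infty$. On $\bU\otimes B_{\mf l}(\infty)$, the operators $\te_0$ and $\tf_0$ then act on the first factor, and $\varepsilon_0(U\otimes x)=\varepsilon_0(U)$.

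The isomorphism below is known in terms of Lusztig data \cite{Kw2,JK2}. We give a direct proof, together with its compatibility with the $*$-operators.

\begin{prop}\label{prop:Binfty}
There is an isomorphism $B(\infty)\cong\bU\otimes B_{\mf l}(\infty)$ taking $u_\infty$ to $\emptyset\otimes u$. Under this isomorphism,
\begin{equation}\label{eq:star}
\varepsilon_i^*(U\otimes x)=\varepsilon_i^*(x),\qquad \tf_i^*(U\otimes x)=U\otimes\tf_i^*x\qquad(i\in J).
\end{equation}
\end{prop}

\begin{proof}
If $U\ne\emptyset$, then $\te_iU\ne0$ for some $i$ by \eqref{eq:UN}, and hence $\te_i(U\otimes x)\ne0$. If $U=\emptyset$ and $x\ne u$, then $\te_i(U\otimes x)\neq0$ for some $i\in J$. So every element is obtained from $\emptyset\otimes u$ by the operators $\tf_i$.

Fix $r$ and an even $N\ge2r+2$. Choose a dominant weight $\La$ with $\langle\La,h_i\rangle\ge r$ for all $i$. Let $B'\subset B(\La)$ be the $\mf l$-component of $u_\La$, and let $\iota:B'\to B_{\mf l}(\infty)$ be as in (B1). For weight reasons, $\varepsilon_0=0$ on $B'$.

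Apply the same sequence of at most $r$ operators $\tf_i$ to $\emptyset\otimes u_\La\in\bU_N\otimes B(\La)$ and to $\emptyset\otimes u$. We claim that the results are $U\otimes V$ and $U\otimes\iota(V)$ for some $U$ and some $V\in B'$. This follows by induction on the length of the sequence. The operator $\tf_0$ acts on $U$ in both crystals, because the last block of $U$ is empty, so that $\varphi_0(U)>0=\varepsilon_0(V)$ in $\bU_N\otimes B(\La)$. For $i\in J$, both rules compare $\varphi_i(U)$ with $\varepsilon_i(V)=\varepsilon_i(\iota(V))$, and (B1) applies. The values of all $\varepsilon_i$ on the two results also agree.

The component of $\emptyset\otimes u_\La$ is $B(\La+\frac N\tau\La_0)$. By (B1) it agrees with $B(\infty)$ within $r$ steps of the top. Since $r$ is arbitrary,
\[
\tf_{i_s}\cdots\tf_{i_1}u_\infty\longmapsto\tf_{i_s}\cdots\tf_{i_1}(\emptyset\otimes u)
\]
is a well-defined bijection preserving $\wt$ and $\varepsilon_i$. It is the required isomorphism.

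For $i\in J$, let $\Psi_i^{\mf l}$ be the embedding (B2) for $\mf l$. Then
\[
{\rm id}\otimes\Psi^{\mf l}_i:\ \bU\otimes B_{\mf l}(\infty)\longrightarrow\bU\otimes B_{\mf l}(\infty)\otimes B_i
\]
is a strict embedding of $\g_k$-crystals, and it takes $u_\infty$ to $u_\infty\otimes b_i(0)$. By uniqueness it equals $\Psi_i$. Now \eqref{eq:star} follows from (B2).
\end{proof}

We identify $B(\infty)$ with $\bU\otimes B_{\mf l}(\infty)$ from now on. The next lemma is the key step.

\begin{lem}\label{lem:key}
For $\delta\in\cP_\g$ and $U\in SST(\delta^\pi)$, we have
\[
(U\otimes u)^*=H^\pi_\delta\otimes\iota(\ov U)^*.
\]
\end{lem}

\begin{proof}
Consider the elements $b$ of weight $\delta$ with $\varepsilon_i(b)=\varepsilon_i^*(b)=0$ for all $i\in J$. By \eqref{eq:star}, such an element has second factor $u$. Its first factor is then an $\mf l$-highest weight element of $\bU$ of weight $\delta$. So $H^\pi_\delta\otimes u$ is the only such element. The conditions are invariant under $*$, and therefore $(H_\delta^\pi\otimes u)^*=H_\delta^\pi\otimes u$.

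Write $U=\tf_{i_r}\cdots\tf_{i_1}H^\pi_\delta$ with $i_1,\dots,i_r\in J$. Since $\varepsilon_i(u)=0$ for $i\in J$, we have $U\otimes u=\tf_{i_r}\cdots\tf_{i_1}(H_\delta^\pi\otimes u)$. Applying $*$ and \eqref{eq:star}, we get
\[
(U\otimes u)^*=\tf^*_{i_r}\cdots\tf^*_{i_1}(H^\pi_\delta\otimes u)=H^\pi_\delta\otimes(\tf_{i_r}\cdots\tf_{i_1}u)^*.
\]
Finally, $\tf_{i_r}\cdots\tf_{i_1}u=\iota(\ov U)$.
\end{proof}

\subsection{Highest weight crystals}

\begin{df}
For a partition $\theta$, $U\in\bU$ and $V\in SST(\theta)$, put
\begin{align*}
\dL(\theta,U)&=\max_{j\ge0}\big\{\rho\big(\sh(H_\theta\otimes U^{[j]})\big)-j\big\},\\
\dR(U,V)&=\max_{j\ge0}\big\{\rho\big(\sh(\ov U_{[j]}\otimes V)\big)-j\big\}.
\end{align*}
\end{df}

\begin{lem}\label{lem:d}
Let $\delta\in\cP_\g$ and $U\in SST(\delta^\pi)$.
\begin{enumerate}
\item The function $\dR$ is constant on each connected component of the $\mf l$-crystal $SST(\delta^\pi)\otimes SST(\theta)$.
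\item If $H_\theta\otimes U$ is an $\mf l$-highest weight element, then $\dL(\theta,U)=\rho(\theta)+\tau\varepsilon_0(U)$.
\item If moreover $\sigma(H_\theta\otimes\ov U)=H_\delta\otimes V$, then $\dR(H^\pi_\delta,V)=\dL(\theta,U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As a word, $\ov U\otimes V=W\otimes(\ov U_{[j]}\otimes V)$, where $W$ consists of the remaining columns of $\ov U$. A crystal operator acts on one of these two factors. So it preserves $\sh(\ov U_{[j]}\otimes V)$.

(2) The word $H_\theta\otimes U^{[j]}$ is an initial segment of $H_\theta\otimes U$, so it is a highest weight element. Its shape is therefore $\theta+\wt U^{[j]}$. Now apply Lemma \ref{lem:eps0}.

(3) By the definition of $\sigma$, the element $H_\delta\otimes V$ lies in the component of $\xi(\ov U)\otimes\xi(H_\theta)=U^\#\otimes\xi(H_\theta)$. By the proof of (1), $(H_\delta)_{[j]}\otimes V$ has the same shape as $(U^\#)_{[j]}\otimes\xi(H_\theta)$. By \eqref{eq:sharp},
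\[
(U^\#)_{[j]}\otimes\xi(H_\theta)\equiv(U^{[j]})^\#\otimes H_\theta^\#=(H_\theta\otimes U^{[j]})^\#.
\]
The last word has the same shape as $H_\theta\otimes U^{[j]}$.
\end{proof}

\begin{prop}\label{prop:epsstar}
For $U\in\bU$ and $V\in SST(\theta)$, we have
\[
\dR(U,V)=\rho(\theta)+\tau\,\varepsilon_0^*\big(U\otimes\iota(V)\big).
\]
\end{prop}

\begin{proof}
By (B1), the map $U\otimes V\mapsto U\otimes\iota(V)$ commutes with $\te_i$ for $i\in J$. These operators preserve the left side by Lemma \ref{lem:d}(1), and the right side by (B2). So we may assume that $U\otimes V$ is an $\mf l$-highest weight element. Then $U=H_\delta^\pi$ for some $\delta\in\cP_\g$.

By (B3), there is $W\in SST(\delta^\pi)$ such that $H_\theta\otimes W$ is a highest weight element, $\sigma(H_\theta\otimes\ov W)=H_\delta\otimes V$, and $\iota(V)=\iota(\ov W)^*$. Lemma \ref{lem:key} gives $(U\otimes\iota(V))^*=W\otimes u$. Hence $\varepsilon_0^*(U\otimes\iota(V))=\varepsilon_0(W)$. By Lemma \ref{lem:d}(2) and (3),
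\[
\rho(\theta)+\tau\varepsilon_0(W)=\dL(\theta,W)=\dR(U,V).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:image}
For $\nu\in\mathcal P_n$, there is a bijection
\[
\Theta:B(\La(\nu,n))\longrightarrow\{(U,V)\in\bU\times SST(\nu')\mid \dR(U,V)\le n\}
\]
such that, if $\Theta(T)=(U,V)$, then
\begin{gather*}
\wt T=\tfrac n\tau\La_0+\wt U+\wt V,\\
\varepsilon_0(T)=\varepsilon_0(U),\qquad\varepsilon_i(T)=\varepsilon_i(U\otimes V)\quad(i\in J).
\end{gather*}
\end{thm}

\begin{proof}
By (B1), $\iota$ identifies $B(\La(\nu,n))$ with the set of $U\otimes x$ such that
\[
\varepsilon_i^*(U\otimes x)\le\nu'_i-\nu'_{i+1}\quad(i\in J),\qquad \tau\varepsilon_0^*(U\otimes x)\le n-\rho(\nu').
\]
By \eqref{eq:star} and (B1) for $\mf l$, the conditions for $i\in J$ say that $x=\iota(V)$ for a unique $V\in SST(\nu')$. By Proposition \ref{prop:epsstar}, the remaining condition is $\dR(U,V)\le n$. Define $\Theta$ by $\iota(T)=U\otimes\iota(V)$. The formulas for $\wt$ and $\varepsilon_i$ follow from (B1) and the tensor product rule.
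\end{proof}

\begin{rem}
To compute $\Theta(T)$, write $T=\tf_{i_r}\cdots\tf_{i_1}u_{\La(\nu,n)}$. Then apply the same operators to $\emptyset\otimes H_{\nu'}$, letting $\tf_0$ act on the first factor. In \cite{Kw2,JK2}, the embedding into pairs of tableaux is computed on the spinor model by a sliding algorithm called separation. Our proofs do not use that algorithm.
\end{rem}

\section{Tensor product and branching decomposition}

\subsection{The tensor product rule}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\g=\mf b,\mf c$ or $\mf d$. For all $\mu\in\mathcal P_m$, $\nu\in\mathcal P_n$ and $\la\in\mathcal P_{m+n}$, the map $\Theta$ restricts to a bijection
\[
\LR^\la_{\mu\nu}(\g)\longrightarrow
\big\{(U,V)\in\bX^\la_{\mu\nu}(\g)\ \big|\ \dL(\mu',U)\le m,\ \ \dR(U,V)\le n\big\}.
\]
\end{thm}

\begin{proof}
Let $T\in B(\La(\nu,n))$ and $\Theta(T)=(U,V)$. By Theorem \ref{thm:image}, the inequalities $\varepsilon_i(T)\le\mu'_i-\mu'_{i+1}$ for $i\in J$ say that $H_{\mu'}\otimes U\otimes V$ is an $\mf l$-highest weight element. The weight condition on $T$ says that this element has weight $\la'$. Together they are equivalent to $(U,V)\in\bX^\la_{\mu\nu}(\g)$.

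In that case $H_{\mu'}\otimes U$ is also a highest weight element. The remaining condition on $T$ is $\tau\varepsilon_0(U)\le m-\rho(\mu')$. By Lemma \ref{lem:d}(2), this is $\dL(\mu',U)\le m$. Since the image of $\Theta$ is defined by $\dR\le n$, the theorem follows.
\end{proof}

Neither $\bX^\la_{\mu\nu}(\g)$ nor the two statistics depend on $m$ and $n$, and LR coefficients are invariant under conjugation. So we obtain the following.

\begin{cor}\label{cor:bound}
We always have
\begin{equation}\label{eq:bound}
c^\la_{\mu\nu}(\g)\le\sum_{\gamma\in\cP}\sum_{\delta\in\cP_\g}c^\gamma_{\mu\delta'}c^\la_{\gamma\nu}.
\end{equation}
Equality holds if and only if $\dL\le m$ and $\dR\le n$ on all of $\bX^\la_{\mu\nu}(\g)$. For fixed $\la,\mu,\nu$, the left side is weakly increasing in $m$ and in $n$.
\end{cor}

\begin{rem}
By Lemma \ref{lem:eps0}, the condition $\dL\le m$ bounds the number of $1$'s in the last $j$ columns of $U$, or the number of $1$'s and $2$'s if $\g=\mf d$. The shape of $\ov U_{[j]}\otimes V$ is found by row-inserting $\ov U_{[j]}$ into $V$. So $\dR$ depends on $V$ only through its first row, or its first two rows if $\g=\mf d$.

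For $\g=\mf b,\mf c$, the condition $\dR\le n$ is a flag in the usual sense. Consider the sequences $u_1\le\dots\le u_b$, $b\ge1$, of entries taken from columns $c_1<\dots<c_b$ of $\ov U$. Let $F_i(U)$ be the largest $u_1$ among the sequences with $2(i+b)>n+c_b$, or $0$ if there is none. Let $v_1\le v_2\le\cdots$ be the first row of $V$. The first part of $\sh(w)$ is the maximal length of a weakly decreasing subword of $w$. Hence $\dR(U,V)\le n$ if and only if $U$ has at most $n$ columns and $v_i>F_i(U)$ for all $i$.
\end{rem}

\subsection{The branching rule for the Levi subalgebra}
In this subsection an LR tableau is a skew semistandard tableau whose word is a lattice word. For such a tableau $S$ of shape $\la/\mu$, let $S_{\le j}$ be the partition formed by $\mu$ and the boxes of $S$ with entries $\le j$.

\begin{thm}\label{thm:levi}
For all $\mu\in\mathcal P_n$ and $\la\in\cP$, the set $\LR^\mu_\la(\g)$ is in bijection with each of the following sets:
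\begin{enumerate}
\item the set of $U\in\bU$ such that $H_{\mu'}\otimes U\equiv H_{\la'}$ and $\dL(\mu',U)\le n$;
\item the set of LR tableaux $S$ of shape $\la/\mu$ and content $\delta'$, for some $\delta\in\cP_\g$, such that $\rho((S_{\le j})')\le n+j$ for all $j\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:image}, $\Theta$ identifies $\LR^\mu_\la(\g)$ with the set of pairs $(H^\pi_\delta,V)$ such that $\delta\in\cP_\g$, $V\in SST(\mu')$, $H_\delta\otimes V\equiv H_{\la'}$ and $\dR(H_\delta^\pi,V)\le n$. By Lemma \ref{lem:d}(3), the commutor identifies this set with (1).

To pass from (1) to (2) we use the standard conjugation bijection. Let $A_1,A_2,\ldots\subset\{1,\dots,k\}$ be a sequence of columns. The word $H_{\mu'}\otimes A_1\otimes A_2\otimes\cdots$ is a highest weight element if and only if $\mu'+\wt A_1+\dots+\wt A_j$ is a partition for every $j$. The conjugates of these partitions then grow by horizontal strips. So such sequences with final weight $\la'$ correspond to semistandard tableaux $S$ of shape $\la/\mu$, where $A_j$ is the set of columns of $S$ containing $j$.

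Arrange $A_1,A_2,\dots$ from right to left on a common bottom line. They form a semistandard tableau $U$ of some shape $\delta^\pi$ if and only if
\[
|A_{j+1}\cap\{c,\dots,k\}|\le|A_j\cap\{c,\dots,k\}|\qquad\text{for all }j\text{ and }c.
\]
This says that the word of $S$ is a lattice word. In that case $S$ has content $\delta'$, and $(S_{\le j})'=\sh(H_{\mu'}\otimes U^{[j]})$.
\end{proof}

\section{Branching rules for classical groups}

\subsection{Branching rule for $\G_{m+n}\supset\G_m\times\G_n$}
Proposition \ref{prop:howe} and Theorem \ref{thm:main} give the following.

\begin{thm}\label{thm:group}
Let $(\g,\G)$ be $(\mf c,{\rm Sp})$ or $(\mf d,{\rm O})$. For all $\la\in\mathcal P_{m+n}$, $\mu\in\mathcal P_m$ and $\nu\in\mathcal P_n$, the multiplicity $[V^\la_{\G_{m+n}}:V^\mu_{\G_m}\otimes V^\nu_{\G_n}]$ is the number of pairs
\[
(U,V)\in\bigsqcup_{\gamma\in\cP}\bigsqcup_{\delta\in\cP_\g}\LR^\gamma_{\mu'\delta}\times\LR^{\la'}_{\gamma\nu'}
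\]
that satisfy \eqref{eq:flags}.
\end{thm}

Iterating the theorem gives a subtraction-free LR formula for the restriction to $\G_{n_1}\times\dots\times\G_{n_r}$, where all $n_i\ge2$. This removes the stable range from the orthogonal and symplectic formulas of \cite[Theorem 1.1]{CEFW}.

\begin{ex}
Let $\G={\rm O}$, $\la=(4,2)$ and $\mu=\nu=(2)$. Then $\delta=(1,1)$, and both $U$ and $V$ are columns of height two. The set $\bX^\la_{\mu\nu}(\mf d)$ has three elements:
\[
\begin{array}{cc|cc|cc}
U&V&\sh(H_{\mu'}\otimes U)&\sh(\ov U\otimes V)&\dL&\dR\\\hline
\{1,2\}&\{3,4\}&(2,2)&(1,1,1,1)&3&2\\
\{1,3\}&\{2,4\}&(2,1,1)&(2,1,1)&2&2\\
\{3,4\}&\{1,2\}&(1,1,1,1)&(2,2)&2&3
\end{array}
\]
So the multiplicity is $1$ if $m=n=2$, and it is $2$ if exactly one of $m,n$ equals $2$. It takes the stable value $3$ if $m,n\ge3$.
\end{ex}

\begin{ex}
The two sets of columns in \eqref{eq:flags} must be distinguished even when $U=\ov U$. Let $\g=\mf b$, $k=m=n=2$, $\mu=\nu=(1)$ and $\la=(2,2)$. Then $c^\la_{\mu\nu}(\mf b)$ is the multiplicity of the trivial module in the tensor square of the vector representation of $\mf{so}_5$.

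There are two pairs in $\bX^\la_{\mu\nu}(\mf b)$, both with $V=2$. If $U$ is the column with entries $1,2$, then $\dL=\dR=3$. If $U$ is the row with entries $1,2$, then $U^{[1]}=2$, $\ov U_{[1]}=1$ and $\dL=\dR=2$. So the multiplicity is $1$. Using $U^{[1]}$ in place of $\ov U_{[1]}$ would wrongly exclude the second pair.
\end{ex}

\subsection{Branching rule for ${\rm GL}_n\supset\G_n$}
For $\g=\mf c$, the condition in Theorem \ref{thm:levi}(2) says that the entry of $S$ in row $\frac n2+i$ of the first column is at least $2i$. This is Sundaram's rule \cite{Su}. For $\g=\mf d$ we obtain the following from Proposition \ref{prop:howe}.

\begin{thm}\label{thm:orth}
Let $\ell(\la)\le n$ and $\mu'_1+\mu'_2\le n$. Then $[V^\la_{{\rm GL}_n}:V^\mu_{{\rm O}_n}]$ is the number of LR tableaux $S$ of shape $\la/\mu$ whose content has even parts and which satisfy
\[
\#\{\text{entries $\le j$ in the first two columns of }S\}\le n-\mu'_1-\mu'_2+j\qquad(j\ge1).
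\]
\end{thm}

The condition has the same form as the one defining the orthogonal tableaux of King--Welsh \cite{KW}.

\section{The exact stable range}

\subsection{Two lemmas}
In this section we put $\kappa=\la'$.

\begin{lem}\label{lem:upper}
If $\rho(\kappa)\le\min\{m,n\}+\tau$, then $\dL\le m$ and $\dR\le n$ on $\bX^\la_{\mu\nu}(\g)$ for all $\mu\in\mathcal P_m$ and $\nu\in\mathcal P_n$.
\end{lem}

\begin{proof}
The terms with $j=0$ are $\rho(\mu')\le m$ and $\rho(\nu')\le n$. By \eqref{eq:contain}, every term with $j\ge1$ is at most $\rho(\kappa)-1$. Hence $\dL<m+\tau$ and $\dR<n+\tau$. Both statistics are multiples of $\tau$, by Lemma \ref{lem:d}(2) and Proposition \ref{prop:epsstar}.
\end{proof}

In particular, Theorem \ref{thm:main} gives a bijection \eqref{eq:kwon} in the range considered in \cite{Kw1}. To find tableaux that violate the flags, we use the term $j=\delta_1$ of $\dL$:
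\begin{equation}\label{eq:lower}
\dL(\theta,U)\ge\rho(\gamma)-\delta_1\qquad\text{for }U\in SST(\delta^\pi)\text{ with }H_\theta\otimes U\equiv H_\gamma.
\end{equation}
We also need the following well-known fact.

\begin{lem}\label{lem:prv}
Let $\eta\subset\kappa$ be partitions, and let $\zeta$ be the decreasing rearrangement of $\beta=\kappa-\eta$. Then $c^\kappa_{\eta\zeta}>0$.
\end{lem}

\begin{proof}
Let $V\in SST(\zeta)$ have the extremal weight $\beta$. Then $\varepsilon_i(V)=\max\{0,\beta_{i+1}-\beta_i\}\le\eta_i-\eta_{i+1}$ for $i\in J$. So $H_\eta\otimes V\equiv H_\kappa$.
\end{proof}

\subsection{The range for $\G_{m+n}\supset\G_m\times\G_n$}

\begin{thm}\label{thm:range1}
Let $\la\in\mathcal P_{m+n}$. Equality holds in \eqref{eq:bound} for all $\mu\in\mathcal P_m$ and $\nu\in\mathcal P_n$ if and only if one of the following holds:
\begin{enumerate}
\item $\rho(\la')\le\min\{m,n\}+\tau$;
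\item $\g=\mf d$ and $\la'_2=0$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1) we apply Lemma \ref{lem:upper}. In case (2) the diagram $\kappa$ has at most one row, so $U=\emptyset$ and the flags are trivial.

Suppose that neither condition holds. Both sides of \eqref{eq:bound} are symmetric in $(\mu,m)$ and $(\nu,n)$, so we may assume $m\le n$. We shall find $\theta\in\cP$ and $\delta\in\cP_\g$ such that $\gamma=\theta+\delta\subset\kappa$ and
\begin{equation}\label{eq:want}
\rho(\theta)\le m<\rho(\gamma)-\delta_1,\qquad\rho(\zeta)\le n,
\end{equation}
where $\zeta$ is the decreasing rearrangement of $\beta=\kappa-\gamma$. This suffices. Indeed, take $\mu=\theta'$, $\nu=\zeta'$ and $U=H^\pi_\delta$. Lemma \ref{lem:prv} gives $V$ with $(U,V)\in\bX^\la_{\mu\nu}(\g)$, and $\dL(\theta,U)>m$ by \eqref{eq:lower}.

\smallskip
\textsc{Case 1}. Let $\g=\mf b$ or $\mf c$. Then $\kappa_1\ge\lceil m/2\rceil+\tau$. Put
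\begin{gather*}
\theta_i=\min\{\kappa_i,\lfloor m/2\rfloor\}\quad(i\ge1),\\
\gamma_1=\lceil m/2\rceil+\tau,\qquad\gamma_i=\min\{\kappa_i,\lceil m/2\rceil\}\quad(i\ge2).
\end{gather*}
Then $\delta=\gamma-\theta$ is $(\tau)$ if $m$ is even, and has the form $(2,1,\dots,1)$ if $m$ is odd. So $\delta\in\cP_\g$. We have $\rho(\theta)\le m$ and $\rho(\gamma)-\delta_1=\gamma_1+\theta_1=m+\tau$. Every entry of $\beta$ is at most $\kappa_1-\lceil m/2\rceil\le n/2$. This proves \eqref{eq:want}.

\smallskip
\textsc{Case 2}. Let $\g=\mf d$. Then $m+2\le\kappa_1+\kappa_2\le m+n$ and $\kappa_2\ge1$. Put $h=\min\{\kappa_2,\lfloor m/2\rfloor+1\}$, so that $h\le m+2-h\le\kappa_1$. Let $a=\#\{i\mid\kappa_i\ge h\}\ge2$, and let $2s$ be the largest even number not exceeding $a$. Put
\[
\theta_1=m+1-h,\qquad\theta_i=\min\{\kappa_i,h-1\}\quad(i\ge2),\qquad\delta=(1^{2s}).
\]
Then $\gamma\subset\kappa$, $\rho(\theta)=m$ and $\rho(\gamma)-\delta_1=m+1$.

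We have $\beta_1+\beta_2=\rho(\kappa)-m-2\le n-2$. For $i\ge3$ we have $\beta_i\le\beta_2$, except that $\beta_a$ may equal $\beta_2+1$ when $a$ is odd. So the sum of any two entries of $\beta$ is at most $\max\{\beta_1+\beta_2+1,\,2\beta_2+1\}$.

If $\beta_2>0$, then $h=\lfloor m/2\rfloor+1$, so $\gamma_1\le\gamma_2+1$ and $\beta_2\le\beta_1+1$. The last inequality also holds if $\beta_2=0$. Hence $2\beta_2+1\le\beta_1+\beta_2+2\le n$, and $\rho(\zeta)\le n$.
\end{proof}

\subsection{The range for ${\rm GL}_n\supset\G_n$}

\begin{thm}\label{thm:range2}
Let $\ell(\la)\le n$. The equality $c^\mu_\la(\g)=\sum_{\delta\in\cP_\g}c^\la_{\mu\delta'}$ holds for all $\mu\in\mathcal P_n$ if and only if one of the following holds:
\begin{enumerate}
\item $\rho(\la')\le n+\tau$;
\item $\g=\mf d$ and $\la'=(p,q^{2s})$ for some $p\ge q\ge0$ and $s\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:levi}, the equality holds for all $\mu$ if and only if $\dL(\theta,U)\le n$ whenever $U\in\bU$, $\rho(\theta)\le n$ and $H_\theta\otimes U\equiv H_\kappa$. In case (1) this follows from the proof of Lemma \ref{lem:upper}.

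Assume (2), and put $a=2s+1$. All entries of $U$ are at most $a$. For $2\le i<a$ we have
\[
\varphi_i(U)\le\varphi_i(H_\theta\otimes U)=\kappa_i-\kappa_{i+1}=0.
\]
The entries $\ge2$ of $U$ form a tableau of rotated partition shape. We have just shown that it is the lowest weight tableau in the letters $2,\dots,a$. So each of its nonempty columns has the form $\{c,c+1,\dots,a\}$.

A column of $U$ containing both $1$ and $2$ would therefore be $\{1,\dots,a\}$. This is impossible, since $a$ is odd and the columns of $U$ have even height. Thus $\rho(\wt U^{[j]})\le j$ for all $j$, and $\dL(\theta,U)=\rho(\theta)\le n$.

Suppose now that neither condition holds. We shall find $\delta\in\cP_\g$ with $\delta\subset\kappa$ such that
\[
\rho(\theta)\le n<\rho(\kappa)-\delta_1,
\]
where $\theta$ is the decreasing rearrangement of $\beta=\kappa-\delta$. Lemma \ref{lem:prv} gives $c^\kappa_{\theta\delta}=c^\kappa_{\delta\theta}>0$, and then \eqref{eq:lower} completes the proof.

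\smallskip
\textsc{Case 1}. Let $\g=\mf b$ or $\mf c$, and put $r=\lfloor n/2\rfloor\ge1$. Let $\delta_i$ be the least non-negative multiple of $\tau$ with $\delta_i\ge\kappa_i-r$. Then $\delta\in\cP_\g$, $\delta\subset\kappa$ and $\rho(\theta)\le2r\le n$. Since $\kappa_1\ge\lceil n/2\rceil+\tau$, we have
\[
\rho(\kappa)-\delta_1\ge2\kappa_1-(\kappa_1-r+\tau-1)\ge n+1.
\]

\smallskip
\textsc{Case 2}. Let $\g=\mf d$, and put $x=\kappa_1+\kappa_2-n-1$. Then $1\le x<\kappa_2$, because $\kappa_1\le n$. Put $\delta_{2i-1}=\delta_{2i}=\min\{x,\kappa_{2i}\}$ for $i\ge1$. Then $\delta\in\cP_{\mf d}$, $\delta\subset\kappa$ and $\rho(\kappa)-\delta_1=n+1$. Moreover,
\[
\beta_1=n+1-\kappa_2\ \ge\ \beta_2=n+1-\kappa_1,\qquad\beta_1+\beta_2\le n.
\]
Every other entry of $\beta$ either is at most $\beta_2$, or is in a position $2i-1$ with $i\ge2$ and equals $D_i=\kappa_{2i-1}-\kappa_{2i}$.

If $D_i=\kappa_2$ for some $i\ge2$, then $\kappa=(\kappa_1,\kappa_2^{2i-2})$, which is excluded. So $D_i\le\kappa_2-1$ and $\beta_1+D_i\le n$. Also $D_i+D_{i'}\le\kappa_3\le n$ for distinct $i,i'\ge2$. Hence any two entries of $\beta$ have sum at most $n$, that is, $\rho(\theta)\le n$.
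\end{proof}

\begin{rem}
Theorems \ref{thm:range1} and \ref{thm:range2} concern the whole decomposition of a given module. For a single triple $(\la,\mu,\nu)$, Corollary \ref{cor:bound} gives the exact thresholds for $m$ and $n$ as the maxima of $\dL$ and $\dR$. We do not have a closed formula for these maxima. Also, although Theorem \ref{thm:main} computes every tensor product multiplicity of $\g_k$, the stable formula that it extends is that of \cite{Kw1}. We do not claim a bijection with the triples of LR tableaux in the Newell--Littlewood formula.
\end{rem}

\end{document}
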